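\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{On the growth conditions in a diffuse interface model\\ of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a three-dimensional tumor growth model in which a Cahn-Hilliard equation exchanges mass with a nutrient equation through a proliferation function $p$. For potentials with growth exponent $\rho<6$, Frigeri, Grasselli and Rocca obtained finite energy solutions with $H^3$ regularity when $p$ has growth exponent $q<9$, and uniqueness when $q\le4$. We prove existence, with the same spatial regularity, for every $\rho$ and every continuous $p\ge0$. In this generality the reaction term is a limit of truncations. It is integrable if $q<14$, and also for polynomials of any degree and for exponentials. The restriction for uniqueness, on the contrary, is sharp: for every admissible potential with $\rho\le6$ and every $q>4$, we construct a smooth $p$ and two solutions which have the same initial data and satisfy the energy identity. For $\rho\ge6$ we prove uniqueness up to $q=2\rho/3$.
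\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor and its host tissue as a mixture whose components are separated by thin transition layers. A thermodynamically consistent model of this kind is due to Hawkins-Daarud, van der Zee and Oden \cite{HZO}. Without velocities and chemotaxis, it reads
\begin{align}
&\vp_t=\Delta\mu+p(\vp)(\psi-\mu),\label{eq1}\\
&\mu=-\Delta\vp+F'(\vp),\label{eq2}\\
&\psi_t=\Delta\psi-p(\vp)(\psi-\mu)\label{eq3}
\end{align}
in a smooth bounded domain $\Omega\subset\R^3$. The unknowns $\vp$ and $\psi$ are the tumor and nutrient fractions, $F$ is a potential such as $(s^2-1)^2/4$, and $p\ge0$ is the proliferation function. We impose
\begin{equation}
\partial_n\vp=\partial_n\mu=\partial_n\psi=0\ \text{ on }\partial\Omega,\qquad \vp(0)=\vp_0,\quad\psi(0)=\psi_0.\label{ics}
\end{equation}
The energy of the system is $\mathcal E(\vp,\psi)=\int_\Omega\big(\frac12|\nabla\vp|^2+F(\vp)+\frac12\psi^2\big)$. Smooth solutions satisfy, with equality,
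\begin{equation}
\mathcal E(\vp(t),\psi(t))+\int_0^t\!\!\int_\Omega\big(|\nabla\mu|^2+|\nabla\psi|^2+p(\vp)(\psi-\mu)^2\big)\le\mathcal E(\vp_0,\psi_0).\label{en}
\end{equation}

A viscous version of the problem, with bounded $p$, was analyzed in \cite{CGH}. The finite energy theory of \eqref{eq1}--\eqref{ics} is due to Frigeri, Grasselli and Rocca \cite{FGR}. Let $\rho$ and $q$ be the growth exponents of $F$ and $p$. Then \cite[Theorem 1]{FGR} gives a weak solution with $\vp\in L^2(0,T;H^3(\Omega))$ if $\rho<6$ and $q<9$. Faster growing potentials are admitted in \cite[Corollary 1]{FGR}, for $q<7$ and without the $H^3$ regularity. Uniqueness is proved in \cite[Theorem 2]{FGR} if $\rho<6$ and $|p'(s)|\le c(1+|s|^{q-1})$ with $q\le4$. The same bounds appear in later work on optimal control and on the longtime behavior (see \cite{CGRS,CRW}), and in the extension to chemotaxis \cite{GY}. Singular potentials, which confine $\vp$ to a bounded interval, lead to different questions (see \cite{CFGP} and its references). We know of no result which decides whether the above bounds are necessary.

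Our first result is that existence requires no bound on $\rho$ and no growth condition on $p$ (Theorem \ref{ex}). Compactness is obtained from truncations of $\vp$, an idea borrowed from the theory of renormalized solutions (cf.\ \cite{Fi}). The $H^3$ regularity follows from a single elliptic estimate. This replaces the bootstrap of \cite{FGR} and covers, in particular, the case $\rho=6$ left open in \cite[Remark 2]{FGR}. Our solutions are weak solutions in the exact sense of \cite{FGR} if $q<14$, and for all $q$ if $p$ is monotone at infinity up to constants. For exponential $p$ we show that the definition of \cite{FGR} has to be relaxed.

We then prove uniqueness for $q\le\max\{4,2\rho/3\}$ (Theorem \ref{un}), by combining the dual norm argument of \cite{FGR} with the elliptic estimate. Since the reaction dissipates energy, one might expect uniqueness for all $q$. Our main result is that this is false whenever $q>\max\{4,\rho-2\}$ (Theorem \ref{non}). Hence \emph{$q=4$ is the exact threshold for each potential allowed in \cite[Theorem 2]{FGR}}, including the quartic double well.

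Nonuniqueness in supercritical spaces is known for focusing heat equations, where it comes from self-similar solutions (see \cite{HW,GHLL}). Our construction uses a chain of amplifiers, one at each length scale. Each amplifier is a solution which touches a level above which $p$ drops steeply. This is akin to the nonuniqueness found by Feireisl and Norbury \cite{FN} for second order equations with a discontinuous source. Here, however, $p$ is smooth and there is no comparison principle.

Some questions remain open. We do not know whether the reaction term is integrable for every continuous $p$. For $\rho>6$ we do not decide uniqueness in the range $2\rho/3<q\le\rho-2$. Also, our counterexample is set in a ball and has an oscillating $p$, so it does not settle the particular case $p(s)=|s|^q$.

\paragraph{Plan of the paper.} Section \ref{s2} collects notation and known tools. Existence and uniqueness are proved in Section \ref{s3}. Section \ref{s4} contains the counterexample.

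\section{Notation and preliminary results}\label{s2}

We write $Q=\Omega\times(0,T)$, $H=L^2(\Omega)$ and $V=H^1(\Omega)$. The norm and product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. On $\Omega$, $\Delta$ is the Neumann Laplacian, also regarded as a map from $V$ to $V'$. We put $A=I-\Delta$, so that $D(A)=\{u\in H^2(\Omega):\partial_nu=0\}$, and $D(A^{-1})=D(A)'$. The letters $c,C$ denote positive constants which may vary.

We need the Gagliardo-Nirenberg inequalities ($2\le s<\infty$)
\begin{equation}
\begin{gathered}
\|u\|_\infty\le C\|u\|^{1/4}\|u\|_{H^2}^{3/4},\qquad
\|u\|_\infty\le C\|u\|_s^{s/(s+2)}\|u\|_{H^3}^{2/(s+2)},\\
\|\nabla u\|_\infty\le C\|u\|_\infty^{1/3}\|u\|_{H^3}^{2/3},
\end{gathered}\label{GN}
\end{equation}
and, for radial functions on the unit ball, the elementary bound
\begin{equation}
|u(x)|\le C|x|^{-1/2}\|u\|_V.\label{rad}
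\end{equation}
We also use the following chain rule \cite[Proposition 4.2]{CKRS}. Let $\mathcal G$ be proper, convex and lower semicontinuous on $H$, with $\mathcal G(u)\ge c\|u\|^2$. Let $u\in H^1(0,T;V')\cap L^2(0,T;V)$ and $\xi\in L^2(0,T;V)$ satisfy $\xi(t)\in\partial\mathcal G(u(t))$ for a.e.\ $t$. Then $\mathcal G(u)$ is absolutely continuous on $[0,T]$, with derivative $\langle u_t,\xi\rangle$.

\section{Existence and uniqueness}\label{s3}

The following assumptions are in force throughout the paper.
\begin{description}
\item[(F)] $F=F_0+F_1$, where $F_0,F_1\in C^2(\R)$, $F_1''$ is bounded, and
$$c_1(1+|s|^{\rho-2})\le F_0''(s)\le c_2(1+|s|^{\rho-2}),\qquad F(s)\ge c_3|s|-c_4,$$
with positive constants $c_i$ and some $\rho\in[2,\infty)$.
\item[(P)] $p:\R\to[0,\infty)$ is continuous.
\end{description}
Condition (F) is that of \cite{FGR} without the bound $\rho<6$. We may assume $F_0(0)=F_0'(0)=0$, and we set
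$$\beta=F_0',\qquad\rho_*=\max\{\rho,6\},\qquad q_*=2\rho_*/3.$$
Thus $q_*=4$ if $\rho\le6$. Some statements involve one of the following further conditions, where $1\le q<\infty$.
\begin{description}
\item[(P$_q$)] $p(s)\le C(1+|s|^q)$.
\item[(P$'_q$)] $p$ is locally Lipschitz and $|p'(s)|\le C(1+|s|^{q-1})$ a.e.
\item[(M)] $p(s)\le C(1+p(s'))$ whenever $ss'\ge0$ and $|s|\le|s'|+1$.
\end{description}
Condition (M) holds, for instance, for all nonnegative polynomials, for $|s|^q$ and for $e^s$. We abbreviate $w=\psi-\mu$ and $R=p(\vp)w$. A \emph{cutoff} is a function $h\in C_c^\infty(\R;[0,1])$ which equals $1$ on $[-1,1]$.

\begin{defn}\label{def}
Let $\vp_0\in V\cap L^\rho(\Omega)$ and $\psi_0\in H$. A \emph{generalized solution} to \eqref{eq1}--\eqref{ics} on $[0,T]$ is a pair $[\vp,\psi]$ such that
\begin{gather*}
\vp\in C_w([0,T];V\cap L^\rho(\Omega))\cap L^2(0,T;D(A)),\quad\psi\in C_w([0,T];H)\cap L^2(0,T;V),\\
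\mu=-\Delta\vp+F'(\vp)\in L^2(0,T;V),\qquad\sqrt{p(\vp)}\,w\in L^2(Q),
\end{gather*}
and, for all $t\in[0,T]$, all $\chi\in D(A)$ and every cutoff $h$,
\begin{align}
(\vp(t)-\vp_0,\chi)+\int_0^t(\nabla\mu,\nabla\chi)&=\lim_{k\to\infty}\int_0^t\big(h(\vp/k)R,\chi\big),\label{wf1}\\
(\psi(t)-\psi_0,\chi)+\int_0^t(\nabla\psi,\nabla\chi)&=-\lim_{k\to\infty}\int_0^t\big(h(\vp/k)R,\chi\big).\label{wf2}
\end{align}
It is a \emph{weak solution} if, in addition, $R\in L^1(Q)$.
\end{defn}

\begin{oss}
For a weak solution the limits above equal $\int_0^t\int_\Omega R\chi$. If moreover
\begin{equation}
R\in L^r(0,T;L^1(\Omega))\quad\text{for some }r\in(1,2],\label{Lr}
\end{equation}
then $\vp_t,\psi_t\in L^r(0,T;D(A^{-1}))$, and we have a weak solution in the sense of \cite[Definition 1]{FGR}.
\end{oss}

\begin{thm}\label{ex}
Assume (F) and (P). For all $\vp_0\in V\cap L^\rho(\Omega)$, $\psi_0\in H$ and $T>0$ there is a generalized solution satisfying \eqref{en} on $[0,T]$. Every generalized solution satisfies
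$$\vp\in L^2(0,T;H^3(\Omega)),\qquad F'(\vp)\in L^2(0,T;V),$$
and has the following properties.
\begin{enumerate}
\item[(i)] If (P$_q$) holds with $q<4q_*-2$, in particular with $q<14$, then \eqref{Lr} holds.
\item[(ii)] If (M) holds, then $p(\vp)\in L^1(0,T;L^\infty(\Omega))$ and $R\in L^1(0,T;H)$. If (P$_q$) also holds for some $q$, then so does \eqref{Lr}.
\item[(iii)] If (P$_q$) holds with $q\le q_*$, then $\vp_t,\psi_t\in L^2(0,T;V')$ and \eqref{en} is an equality.
\end{enumerate}
\end{thm}

The regularity statement rests on the next estimate, which is linear for every $\rho$.

\begin{lem}\label{ell}
If $u\in D(A)$ and $g:=-\Delta u+\beta(u)\in V$, then
$\|u\|_{H^3}+\|\beta(u)\|_V\le C\|g\|_V$.
\end{lem}

\begin{proof}
Put $\nu=\rho-2$, $\langle s\rangle=(1+s^2)^{1/2}$ and $z=\beta^{-1}(g)$. By (F), we have $\langle z\rangle^{\nu+1}\le C\langle g\rangle$ and $\langle z\rangle^\nu|\nabla z|\le C|\nabla g|$. The function
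$$\Xi(u,z)=\int_z^u\langle s\rangle^{2\nu}ds+\langle z\rangle^{2\nu+1}\arctan\frac{u-z}{\langle z\rangle}$$
has the sign of $u-z$, and differentiation gives
$$c\big(\langle u\rangle^{2\nu}+\langle z\rangle^{2\nu}\big)\le\partial_u\Xi\le\langle u\rangle^{2\nu}+\langle z\rangle^{2\nu},\qquad|\partial_z\Xi|\le C\langle z\rangle^{2\nu}.$$
For the lower bound, note that either $|u|\ge|z|$ or $|u-z|\le2\langle z\rangle$. Since $u$ is bounded and $g,\nabla u\in L^6$, we have $\Xi(u,z)\in W^{1,3/2}(\Omega)$, and this is an admissible test function. Hence
$$\int_\Omega\nabla u\cdot\nabla\big(\Xi(u,z)\big)=\int_\Omega(\beta(z)-\beta(u))\,\Xi(u,z)\le0,$$
so that
$$\int_\Omega\big(\langle u\rangle^{2\nu}+\langle z\rangle^{2\nu}\big)|\nabla u|^2\le C\int_\Omega\langle z\rangle^\nu|\nabla u||\nabla g|.$$
Young's inequality yields $\|\nabla\beta(u)\|\le C\|\nabla g\|$. As $\beta(u)$ and $g$ have the same mean, $\|u\|_V\le C\|\beta(u)\|_V\le C\|g\|_V$. Linear elliptic regularity completes the proof.
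\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
\emph{Step I (approximation).} Define $\beta_m(s)=\int_0^s\min\{\beta',m\}$ and $F_m(s)=F_1(s)+\int_0^s\beta_m$. For large $m$, $F_m$ satisfies (F) with $\rho=2$, and $c|s|-C\le F_m(s)\le F(s)$ uniformly in $m$. Choose bounded Lipschitz functions $p_m\ge0$ converging to $p$ locally uniformly. For $F_m$ and $p_m$, \cite[Theorem 1]{FGR} provides a weak solution $[\vp_m,\psi_m]$ with time derivatives in $L^2(0,T;V')$ which satisfies \eqref{en}.

Consequently $\vp_m$ is bounded in $L^\infty(0,T;V)$, $\psi_m$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $\nabla\mu_m$ in $L^2(Q)$. The mean $\overline\vp_m$ is bounded, so $\beta_m(s)(s-\overline\vp_m)\ge|\beta_m(s)|-C$. Testing \eqref{eq2} by $\vp_m-\overline\vp_m$ gives $\|\beta_m(\vp_m)\|_1\le C(1+\|\nabla\mu_m\|)$. Thus $\mu_m$ is bounded in $L^2(0,T;V)$. Testing by $-\Delta\vp_m$, we then bound $\vp_m$ in $L^2(0,T;D(A))$ and $F_m'(\vp_m)$ in $L^2(Q)$.

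\emph{Step II (passage to the limit).} Given a cutoff $h$, let $h_k=h(\cdot/k)$ and $\mathcal T_k(s)=\int_0^sh_k$. For $\chi\in D(A)$, testing \eqref{eq1} by $h_k(\vp_m)\chi$ gives
\begin{equation}
\big(\mathcal T_k(\vp_m(t))-\mathcal T_k(\vp_0),\chi\big)+\int_0^t\big(\nabla\mu_m,\nabla(h_k(\vp_m)\chi)\big)=\int_0^t\big((h_kp_m)(\vp_m)w_m,\chi\big).\label{ren}
\end{equation}
For fixed $k$ the functions $h_kp_m$ are uniformly bounded. Hence $\partial_t\mathcal T_k(\vp_m)$ is bounded in $L^2(0,T;D(A^{-1}))$, and $\mathcal T_k(\vp_m)$ is precompact in $C([0,T];H)$ by the Aubin-Lions lemma. Since
$$\|\mathcal T_k(\vp_m)-\vp_m\|\le k^{-2}\|\vp_m\|_6^3\le Ck^{-2},$$
the same is true of $\vp_m$. Along a subsequence, $\vp_m\to\vp$ in $C([0,T];H)$, a.e.\ in $Q$ and, by interpolation, in $L^2(0,T;V)$. Also, $\mu_m\rightharpoonup\mu$ and $\psi_m\rightharpoonup\psi$ in $L^2(0,T;V)$. The linear equation $(\vp_m+\psi_m)_t=\Delta(\mu_m+\psi_m)$ shows that $\psi_m\to\psi$ in $C([0,T];V')$.

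We can now let $m\to\infty$ in this linear equation, in \eqref{eq2} and in \eqref{ren}. Letting $k\to\infty$ afterwards and using $|h_k'|\le C/k$, we get \eqref{wf1}, and then \eqref{wf2} by subtraction. Finally, $\sqrt{h_kp_m}(\vp_m)w_m\rightharpoonup\sqrt{h_kp}(\vp)w$ in $L^2(Q)$ for each $k$. So \eqref{en} follows from weak lower semicontinuity and Fatou's lemma. It supplies the remaining bounds in Definition \ref{def}.

\emph{Step III (regularity).} Consider any generalized solution, and put
$$X=1+|\vp|,\qquad\D=1+\|\mu\|_V+\|\psi\|_V\in L^2(0,T).$$
Lemma \ref{ell}, with $g=\mu-F_1'(\vp)$, gives $\|\vp\|_{H^3}+\|\beta(\vp)\|_V\le C\D$, which is the stated regularity. We claim that also
\begin{equation}
\|X\|_{\rho_*}\le C,\qquad\|X^{\rho_*-2}\nabla\vp\|+\|X^{\rho_*-1}\|_6+\|X\|_\infty^{q_*}\le C\D.\label{X}
\end{equation}
The first bound is clear. If $\rho\le6$, then \eqref{GN} with $s=6$ gives $\|X\|_\infty^4\le C\D$, and the rest follows. If $\rho>6$, the first two summands are controlled by $1+\|\beta(\vp)\|_V$. Then \eqref{GN} with $s=6(\rho-1)$ gives $\|X\|_\infty^{(3\rho-2)/4}\le C\D$, and $(3\rho-2)/4\ge q_*$.

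\emph{Step IV (the reaction term).} Since $\|R\|_1\le\|p(\vp)\|_1^{1/2}\|\sqrt{p(\vp)}w\|$, property \eqref{Lr} holds as soon as $\|p(\vp)\|_1\in L^s(0,T)$ for some $s>1$. Therefore (i) follows from
$$\int_\Omega X^{4q_*-2}\le\|X^{\rho_*-1}\|_6^2\,\|X\|_{\rho_*}^{q_*}\le C\D^2.$$

To prove (ii), write $A\vp+\beta(\vp)=g$ with $g=\psi-w+\vp-F_1'(\vp)$. For $k\ge0$ let $u=A^{-1}(|g|1_{\{\vp>k\}})\ge0$. Testing the difference of the two equations by $(\vp-k-u)_+$ shows that $\vp\le k+u$. Hence, for a.e.\ $t$ and with $C_0$ independent of $t$ and $k$,
$$\max\vp\le k+C_0\big(1+\|w1_{\{\vp>k\}}\|\big).$$
If $\max\vp>2C_0$, we choose $k=\max\vp-2C_0$ and find $\|w1_{\{\vp>k\}}\|\ge1$. Thus $\inf_{s\ge k}p(s)\le\|\sqrt{p(\vp)}w\|^2$. A fixed number of applications of (M) bounds $p$ on $[0,k+2C_0]$ by $C(1+\inf_{s\ge k}p(s))$. Negative values are treated in the same way, and we obtain
$$\|p(\vp)\|_\infty\le C\big(1+\|\sqrt{p(\vp)}w\|^2\big)\in L^1(0,T).$$
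This gives $R\in L^1(0,T;H)$. Under (P$_q$), where we may assume $q>6$, we also have $\|p(\vp)\|_1\le C\|p(\vp)\|_\infty^{1-6/q}$, whence \eqref{Lr}.

In case (iii), $p(\vp)\in L^\infty(0,T;L^{3/2}(\Omega))$. Hence $R\in L^2(0,T;L^{6/5}(\Omega))$ and $\vp_t,\psi_t\in L^2(0,T;V')$. We may then test \eqref{eq1} by $\mu$ and \eqref{eq3} by $\psi$. The chain rule for $\mathcal G(u)=\int_\Omega(\frac12|\nabla u|^2+F_0(u))$ gives the energy identity.
\end{proof}

\begin{oss}
The requirement $\vp_t\in L^r(0,T;D(A^{-1}))$, $r>1$, of \cite{FGR} cannot be kept for all $p$. Take $p(s)=e^s$ and $\vp_0=|x-x_0|^{-1/\rho_*}$ with $x_0\in\Omega$. By (ii), for large $k$ there are times $t_k\le Ce^{-k}$ with $\vp(t_k)\le k$. The requirement would make $\vp$ H\"older continuous with values in $H$. Then $\|(\vp_0-k)_+\|\le\|\vp_0-\vp(t_k)\|$ would decay exponentially in $k$, which is false.
\end{oss}

We turn to uniqueness.

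\begin{thm}\label{un}
Assume (F), (P) and (P$'_q$) with $q\le q_*$. Then the generalized solution is unique. More precisely, the difference $[\vp,\psi]$ of two solutions $[\vp_i,\psi_i]$, $i=1,2$, satisfies
$$\sup_{[0,T]}\big(\|\vp\|_{V'}^2+\|\psi\|_{V'}^2\big)+\int_0^T\big(\|\vp\|_V^2+\|\psi\|^2\big)\le C\big(\|\vp(0)\|_{V'}^2+\|\psi(0)\|_{V'}^2\big),$$
where $C$ depends only on $F,p,\Omega,T$ and the initial energies.
\end{thm}

\begin{proof}
We may take $q=q_*$. Let $X_i,\D_i$ be as in Step III, and put $X=X_1+X_2$ and $\D=\D_1+\D_2$. By Theorem \ref{ex}(iii), the initial energies control $\int_0^T\D^2$ and the constants in \eqref{X}. Since $3(q-1)=2\rho_*-3$ and $q\ge4$, \eqref{GN} and \eqref{X} give
$$\|p'(\vp_1)\nabla\vp_1\|_3^3\le C\|X_1^{\rho_*-2}\nabla\vp_1\|^2\,\|X_1\|_\infty^{4/3}\|\vp_1\|_{H^3}^{2/3}\le C\D^3.$$
Moreover, $\|p(\vp_1)\|_\infty\le C\D$ and
$\|X^{\rho_*/2-1+q}\|_3\le\|X^{\rho_*-1}\|_6\|X^{\rho_*/6}\|_6\le C\D$.
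In terms of the norm $|u|_X^2=\|u\|_V^2+\int_\Omega X^{\rho_*-2}u^2$, we conclude that
\begin{equation}
|u|_X+|p(\vp_1)u|_X\le C\D\|u\|_V\qquad\text{for all }u\in V.\label{mult}
\end{equation}

Let $\vp=\vp_2-\vp_1$, and define $\psi$ and $\mu$ likewise. Put $\xi=A^{-1}\vp$, $\zeta=A^{-1}\psi$, $y=\xi-\zeta$ and $Y^2=\|\vp\|_{V'}^2+\|\psi\|_{V'}^2$. Testing the differences of the equations by $\xi$ and $\zeta$, we get
\begin{equation}
\begin{split}
\tfrac12(Y^2)'+(\mu,\vp)+\|\psi\|^2={}&(\mu,\xi-p(\vp_1)y)+(\psi,\zeta+p(\vp_1)y)\\
&+\big((p(\vp_2)-p(\vp_1))w_2,y\big).
\end{split}\label{diff}
\end{equation}
By (F), $\beta(\vp_2)-\beta(\vp_1)=B\vp$ with $cX^{\rho-2}\le B\le CX^{\rho-2}$. Also, $\int_\Omega X^4\vp^2\le C\|\vp\|_V^2$ and $\|\vp\|^2\le Y\|\vp\|_V$. Hence, for every $\rho$,
$$(\mu,\vp)\ge c|\vp|_X^2-CY^2,\qquad|(\mu,u)|\le C|\vp|_X|u|_X.$$
By \eqref{mult}, the first two terms on the right of \eqref{diff} are at most $C\D Y|\vp|_X+C\D Y^2$. As $q-1=(\rho_*/2-1)+\rho_*/6$, the third is at most
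$$C\|X^{\rho_*/2-1}\vp\|\,\|X^{\rho_*/6}\|_6\|w_2\|_6\|y\|_6\le C\D Y|\vp|_X.$$
Thus $(Y^2)'+c|\vp|_X^2+\|\psi\|^2\le C\D^2Y^2$, and Gronwall's lemma applies.
\end{proof}

\section{Failure of uniqueness}\label{s4}

We now show that the exponent in Theorem \ref{un} is optimal when $\rho\le6$.

\begin{thm}\label{non}
Let $\Omega$ be the unit ball, let $F$ satisfy (F), and let $q>\max\{4,\rho-2\}$. There exist a nonnegative $p\in C^\infty(\R)$ satisfying (P$'_q$), a radial $\vp_0\in V\cap L^\rho(\Omega)$ and $T>0$ such that \eqref{eq1}--\eqref{ics}, with $\psi_0=0$, has two weak solutions on $[0,T]$ which do not coincide on any interval $(0,t)$. Both satisfy \eqref{Lr}, $\vp_t,\psi_t\in L^2(0,T;V')$, and \eqref{en} with equality.
\end{thm}

The datum will be a sum of bumps of width $\lambda^n$ and height $\lambda^{-\alpha n}$. In the first solution, the $n$-th bump rises exactly to a level above which $p$ is switched off. A small excess of mass coming from the bump $n+1$ pushes it over this level. This produces a definite excess of mass, which acts in turn on the bump $n-1$. In the second solution this happens at all small scales.

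We identify radial functions with functions of $r=|x|$, and we put $d=|x|+t^{1/4}$. Let $G$ be the fundamental solution of $\partial_t+\Delta^2$ in $\R^3$, and let $G\star S=\int_0^tG(t-t')*S(t')\,dt'$. We have $G(x,t)=t^{-3/4}G(x/t^{1/4},1)$, where $G(\cdot,1)$ is a real analytic Schwartz function. In particular, $|G|\le Cd^{-3}$ and $\|G(t)\|_{L^2}=Ct^{-3/8}$. Since $r\Delta u=(ru)_{rr}$, convolution with $G(t)$ acts on radial functions through the kernel (with respect to $dr'$)
\begin{equation}
\Gamma(r,r',t)=\frac{r'}{r\,t^{1/4}}\Big[g\Big(\frac{r-r'}{t^{1/4}}\Big)-g\Big(\frac{r+r'}{t^{1/4}}\Big)\Big],\qquad g(y)=\frac1{2\pi}\int_\R e^{iy\xi-\xi^4}d\xi.\label{Gam}
\end{equation}
Note that $g(0)>0$. The first lemma provides the shape of the bumps.

\begin{lem}\label{prof}
There exist a smooth radial $\Phi\in H^2(\R^3)$ and $z_0=(r_0,t_0)\in(0,\infty)^2$ such that $U(t)=G(t)*\Phi$ has the following properties.
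\begin{enumerate}
\item[(a)] The only maximum point of $U(r,t)$ on $[0,\infty)^2$ is $z_0$. Moreover, $U(z_0)=1$, the Hessian of $U$ at $z_0$ is negative definite, and $G(z_0)\ne0$.
\item[(b)] $|U|\le C(1+d)^{-3}$ everywhere, and $U\ge c(1+r)^{-4}$ for $t\le t_0+1$.
\end{enumerate}
\end{lem}

\begin{proof}
All the data used below are $O((1+r)^{-4})$, which implies the upper bound in (b). Since $\int g=1$ and $\int y^2g=0$, the function $g$ changes sign. So there is $b\in C_c^\infty(\R)$ with $|b|\le1$ and $\int gb>1$. Let $U^0$ be the solution with datum $b(r-L)$. As $L\to\infty$, \eqref{Gam} gives $U^0(L,1)\to\int gb$, while $\sup_t|U^0(0,t)|\le C/L$. For a large $L$, all maximum points of $U^0$ therefore lie in the interior of a compact rectangle $Z\subset(0,\infty)^2$.

The polynomials $r^2$ and $r^4-120t$ solve $u_t+\Delta^2u=0$, and together they embed $Z$ in $\R^2$. Cutting off their data far away, we get a pair of solutions $\chi=(\chi_1,\chi_2)$, with radial data in $C_c^\infty$, which still embeds $Z$. For small $\xi\in\R^2$, the maximum points of $U^1=U^0-\xi\cdot\chi$ are interior to $Z$. In the coordinates $y=\chi(r,t)$ they satisfy $\nabla_yU^0=\xi$. Now almost every $\xi$ has three properties. It is a regular value of $\nabla_yU^0$, by Sard's theorem. It is not in the image under $\nabla_yU^0$ of the null set $\{G=0\}$. Finally, the convex function $\xi\mapsto\max_Z(U^0-\xi\cdot\chi)$ is differentiable at $\xi$, which forces the maximum point to be unique. For such a small $\xi$, $U^1$ satisfies (a) up to normalization.

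To obtain positivity, let $B=(1+r^2)^{-2}$ and $\widetilde B(t)=G(t)*B$. The Fourier transform of $B$ is positive, so $\widetilde B\le1$. For $t\le1$ we have $|\widetilde B(t)-B|\le CtB$, because $|\Delta^2B|\le CB$ and $|G(t)|*B\le CB$. Choose $C'$ with $|U^1|\le C'B$ for $t\le t_0+2$, and consider
$$U^1(x,t)+4C'\widetilde B(x/L',t/L'^4).$$
For large $L'$, this is at least $C'B$ when $t\le t_0+2$. The added term is at most $4C'$ and tends to $4C'$ in $C^2_{loc}$ as $L'\to\infty$. Hence (a) persists, with a slightly displaced $z_0$. It remains to divide by the maximum.
\end{proof}

Let $\varsigma=\operatorname{sign}G(z_0)$ and $W_\tau=\{|r-r_0|\le\tau,\ |t-t_0|\le\tau\}$. Fix $\tau>0$, with $2\tau<\min\{1,r_0,t_0\}$, so small that on $W:=W_\tau$ the Hessian of $U$ is negative definite, $\Delta U<0$ and $\varsigma G>0$. We also require $|g(y)|\le g(0)/4$ for $y\ge r_0(2\tau)^{-1/4}$. Then \eqref{Gam} gives, for $r,r'\in[r_0-\tau,r_0+\tau]$ and $0<t\le2\tau$,
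\begin{gather}
|\Gamma|+t^{1/2}|\Delta\Gamma|\le Ct^{-1/4},\qquad\int_{r_0-\tau}^{r_0+\tau}\big(|\Gamma|+t^{1/2}|\Delta\Gamma|\big)dr'\le C,\label{Gup}\\
\Gamma\ge ct^{-1/4}\quad\text{if }t\ge C|r-r'|^4.\label{Glow}
\end{gather}
Fix $\kappa\in(0,1/6)$ such that $U<1-4\kappa$ outside $W_{\tau/2}$. Choose smooth functions $P,\vartheta:\R\to[0,1]$ such that $P$ is supported in $(1-3\kappa,1+3\kappa)$, $P=1$ on $[1-\kappa,1+\kappa]$, $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1,\infty)$. By the assumption on $q$, we can fix $\alpha$ and $\epsilon\in(0,1/8)$ with
$$\frac2q<\alpha<\frac12,\qquad\alpha(\rho-2)\le2-4\epsilon.$$
We set $\gamma=(3-2\alpha)/8\in(1/4,3/8)$. Given $a,\lambda\in(0,1/2]$ and a sequence of real thresholds $m_n$, let
\begin{gather*}
\ell_n=\lambda^n,\qquad K_n=\varsigma^n\ell_n^{-\alpha}\quad(n\in\mathbb Z),\qquad\vp_0=\zeta\sum_{n\ge1}K_n\Phi(\cdot/\ell_n),\\
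p=\sum_{n\ge1}p_n,\qquad p_n(s)=a\ell_n^{-2}P(s/K_n)\,\vartheta\big(n(s/K_n-m_n)\big).
\end{gather*}
Here $\zeta\in C_c^\infty(\Omega)$ is radial and equals $1$ near the origin. The sum defining $p$ is locally finite, so $p$ is smooth. Since $|p_n'(s)|\le Cn\ell_n^{\alpha q-2}|s|^{q-1}$, it satisfies (P$'_q$).

From now on, $c$ and $C$ are independent of $a$, $\lambda$, $T\le1$, the thresholds, all indices, and the number $\sigma$ introduced below. We first take $T$ and $a$ small. The parameter $\lambda$ is chosen last, and may depend on $T$, $a$ and $\sigma$. We shall use the rescalings and the auxiliary sources
$$\vp^{(n)}(x,t)=K_n^{-1}\vp(\ell_nx,\ell_n^4t),\qquad f_k=\sqrt a\,K_k\ell_k^{-4}1_{\{d\le\ell_k\}}\quad(k\ge1).$$

Let $\mathcal K$ be the set of radial pairs $[\vp,\psi]\in C((0,T];D(A)\times H)$ such that
$$\|v(t)\|+t^{1/2}\|Av(t)\|+\|\psi(t)\|\le t^\gamma,\qquad\text{where }v(t)=\vp(t)-e^{-t\Delta^2}\vp_0.$$
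It is convex, and closed under locally uniform convergence on $(0,T]$. A \emph{mild solution with source $f$} is an element of $\mathcal K$ such that
\begin{equation}
v(t)=\int_0^te^{-(t-t')\Delta^2}\big(\Delta F'(\vp)+R+f\big)dt',\qquad\psi(t)=-\int_0^te^{(t-t')\Delta}R\,dt'.\label{mild}
\end{equation}
Here $R=\sum_nR_n$, with $R_n=p_n(\vp)w$ and $w=\psi+\Delta\vp-F'(\vp)$.

\begin{lem}\label{fix}
For small $T$, $a$ and $\lambda$, the thresholds can be chosen so that the following holds. There is a mild solution $[\hat\vp,\hat\psi]$ with source $0$ such that
\begin{equation}
m_n=\max_W\hat\vp^{(n)}\qquad\text{for all }n\ge1.\label{thr}
\end{equation}
For each $k$ there is a mild solution $[\vp^k,\psi^k]$ with source $f_k$, and these solutions form a precompact subset of $\mathcal K$. Every mild solution with source $0$ is a weak solution with the properties listed at the end of Theorem \ref{non}.
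\end{lem}

\begin{proof}
Let $u_n$ be the $n$-th summand of $e^{-t\Delta^2}\vp_0$. Then $\|u_n\|\le C\ell_n^{4\gamma}$ and $\|Au_n\|\le C\ell_n^{4\gamma}\min\{\ell_n^{-2},t^{-1/2}\}$. By interpolation, \eqref{GN} and \eqref{rad},
$$\|u_n\|_V\le C\ell_n^{1/2-\alpha},\qquad|u_n|\le C\ell_n^{-\alpha}\min\{1,(\ell_n/d)^{1/2}\}.$$
On $\mathcal K$, the function $v(t)$ obeys the same bounds with $t^{1/4}$ in place of $\ell_n$. Summing geometric series, we find $\vp_0\in V$ and
\begin{equation}
|\vp|\le Cd^{-\alpha},\qquad\|A\vp(t)\|\le Ct^{\gamma-1/2}.\label{size}
\end{equation}
Hence $|F'(\vp)|\le Cd^{4\epsilon-2-\alpha}$ and $|F''(\vp)|\le Cd^{4\epsilon-2}$. Integrating these bounds and using $\|\nabla F'(\vp)\|\le\|F''(\vp)\|_3\|\nabla\vp\|_6$, we get
\begin{equation}
\|w(t)\|\le Ct^{\gamma-1/2},\qquad\|F'(\vp(t))\|_V\le Ct^{\gamma-3/4+\epsilon}.\label{low}
\end{equation}
Since $p_n(\vp)=0$ unless $|\vp|\ge\ell_n^{-\alpha}/2$, it follows that
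\begin{equation}
\operatorname{supp}R_n\subset\{d\le C\ell_n\},\qquad\|R_n(t)\|\le Ca\ell_n^{-2}t^{\gamma-1/2},\qquad\iint|R_n|\le Ca\ell_n^{3-\alpha}.\label{Rn}
\end{equation}
The source $f_n$ satisfies \eqref{Rn} with $\sqrt a$ in place of $a$. Thus $\|R(t)\|+\|f_k(t)\|\le C\sqrt a\,t^{\gamma-1}$.

Denote the right hand sides in \eqref{mild} by $\tilde v$ and $\tilde\psi$, for $f=0$ or $f=f_k$. The spectral bound $\|A^\theta e^{-t\Delta^2}u\|\le Ct^{-\theta/2}\|u\|$ and its analogue for $e^{t\Delta}$ yield, for $0\le\theta\le5/4$,
\begin{equation}
\|A^\theta\tilde v(t)\|\le C(\sqrt a+T^\epsilon)t^{\gamma-\theta/2},\qquad\|\tilde\psi(t)\|+t^{1/2}\|\tilde\psi(t)\|_V\le C\sqrt a\,t^\gamma.\label{gain}
\end{equation}
Here the term $\Delta F'(\vp)$ produces the integrable factor $(t-t')^{-\theta/2-1/4}$. For small $a$ and $T$, we thus have a map of $\mathcal K$ into itself. Locally in $(0,T]$, the derivatives $\tilde v_t$ and $\tilde\psi_t$ are bounded in $D(A^{-1})$. Together with \eqref{gain}, this shows that the range lies in a compact set independent of $k$ and of the thresholds. The map is continuous by dominated convergence. It remains so if the thresholds are defined as $m_n=\max_W\vp^{(n)}$, since these depend continuously on $\vp$ and only finitely many $R_n$ are nonzero at each $t>0$.

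We apply the Schauder-Tychonoff theorem first with these variable thresholds and $f=0$. This gives $[\hat\vp,\hat\psi]$ and determines $p$. We then apply it with this fixed $p$ and $f=f_k$.

Finally, let $f=0$. By \eqref{size}, $p(\vp)\le Cd^{-2}$, so $\|R\|_{6/5}\le\|p(\vp)\|_3\|w\|\le Ct^{\gamma-3/4}$. As $\gamma>1/4$, we have $R\in L^2(0,T;L^{6/5}(\Omega))$ and $F'(\vp)\in L^2(0,T;V)$. The linear variational theory gives
$$\vp\in C([0,T];V)\cap L^2(0,T;D(A^{3/2})),\qquad\psi\in C([0,T];H)\cap L^2(0,T;V),$$
with $\vp_t,\psi_t\in L^2(0,T;V')$. Also, $|\vp|\le C|x|^{-\alpha}\in L^\rho(\Omega)$, because $\alpha\rho<3$. So $[\vp,\psi]$ is a weak solution, and the energy identity follows as in the proof of Theorem \ref{ex}(iii).
\end{proof}

Let $\hat R_j$ and $R_j^k$ be the reaction terms of these solutions. We measure the excess of mass at the $n$-th scale by
$$M_n^k=K_n^{-1}\ell_n^{-3}\iint_Q\Big(f_k+\sum_{j\ge n}(R_j^k-\hat R_j)\Big),\qquad1\le n\le k.$$
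The key point is that a positive excess is passed on to the next larger scale.

\begin{lem}\label{key}
For every small $a$ there exist $\sigma\in(0,a]$, $\lambda$ and $n_0$ such that, whenever $n_0\le n<k$,
$$M_{n+1}^k\ge\sigma\quad\Longrightarrow\quad M_n^k\ge\sigma.$$
\end{lem}

\begin{proof}
Suppose that no $n_0$ works for given $a,\sigma,\lambda$. Then $M_{n+1}^k\ge\sigma>M_n^k$ along a sequence of pairs with $k>n\to\infty$. We show that this is impossible for suitable $\sigma$ and $\lambda$.

\emph{Step I (rescaling).} By \eqref{size} and \eqref{gain}, mild solutions satisfy the scale invariant bounds $|\vp|\le Cd^{-\alpha}$ and $\|\vp(t)\|_{H^{5/2}}\le Ct^{\gamma-5/8}$. The equation bounds the time derivatives of the rescaled functions in $H^{-2}_{loc}$, locally in $t>0$. Hence, along a subsequence,
$$\hat\vp^{(n)}\to u_1,\qquad(\vp^k)^{(n)}\to u_2\qquad\text{in }C_{loc}((0,\infty);H^2_{loc}(\R^3)).$$
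The convergence is in particular locally uniform, so \eqref{thr} gives $m_n\to m:=\max_Wu_1$.

For each $j\in\mathbb Z$, we may also assume that the rescaled terms $K_n^{-1}\ell_n^4R_{n+j}(\ell_nx,\ell_n^4t)$ of the two solutions converge weakly in $L^2$ to limits $S_{1,j}$ and $S_{2,j}$. Here $f_k$ is counted as part of $R_k^k$, which only affects indices $j\ge1$. Each $S_{i,j}$ satisfies \eqref{Rn} with $j$ and $\sqrt a$ in place of $n$ and $a$. Since the tails of the sums are uniformly small, the numbers
$$M_\nu=K_\nu^{-1}\ell_\nu^{-3}\sum_{j\ge\nu}\iint(S_{2,j}-S_{1,j})$$
satisfy $C\ge M_1\ge\sigma\ge M_0$.

In the new variables, $K_n^{-1}\ell_n^2F'(\vp)$ is $O(\ell_n^{4\epsilon}d^{4\epsilon-2-\alpha})$, and the $L^2$ norm of $K_n^{-1}\ell_n^2\psi$ is at most $\ell_n^2t^\gamma$. Both terms vanish in the limit. Therefore
\begin{equation}
S_{i,j}=a\ell_j^{-2}P(u_i/K_j)\,\Theta_{i,j}\,\Delta u_i\qquad(j\le0),\label{S}
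\end{equation}
where $\Theta_{i,j}\in[0,1]$ is the weak$^*$ limit of the factor containing $\vartheta$. By \eqref{thr} and the choice of $\vartheta$,
\begin{equation}
\Theta_{1,0}=1\text{ on }W,\qquad\Theta_{2,0}=1\text{ on }\{u_2<m\},\qquad\Theta_{2,0}=0\text{ on }\{u_2>m\}.\label{Th}
\end{equation}
Moreover, $u_i$ is a tempered solution of $(\partial_t+\Delta^2)u_i=\sum_jS_{i,j}$ with datum $\sum_jK_j\Phi(\cdot/\ell_j)$. Such solutions are unique, so
\begin{equation}
u_i=\sum_{j\in\mathbb Z}\big(K_jU(x/\ell_j,t/\ell_j^4)+G\star S_{i,j}\big).\label{rep}
\end{equation}

\emph{Step II (location of the sources).} The bounds on $G$ and \eqref{Rn} give
$$|G\star S_{i,j}|\le C\sqrt a\,\ell_j^{-\alpha}(1+d/\ell_j)^{-3}.$$
Indeed, by scaling it suffices to take $j=0$. One then uses the $L^2$ bounds for bounded $d$, and $|G|\le Cd^{-3}$ for large $d$. For $t\le t_0+1$, the rapid decay of $G$ also gives $|G\star S_{i,0}|\le C\sqrt a(1+r)^{-4}$. By Lemma \ref{prof}(b), the terms with $j\ne0$ in \eqref{rep} add up to at most $C\lambda^\alpha+C\lambda^{3-\alpha}d^{-3}$ in modulus. This is at most $C\lambda^\alpha$ outside the set $\mathcal C=\{d<\lambda^{2/3}\}$. For small $a$ and $\lambda$ we thus have, outside $\mathcal C$,
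\begin{gather}
|u_i-U|\le C(\sqrt a+\lambda^\alpha)<\kappa,\label{close}\\
u_i\ge c\lambda^{\alpha/2}-C\lambda^\alpha>2\lambda^\alpha\qquad\text{if }r\le\lambda^{-\alpha/8},\ t\le t_0+1.\label{pos}
\end{gather}
This locates the sources outside $\mathcal C$. Those with $j\ge1$ vanish there, by \eqref{Rn}. The one with $j=0$ vanishes off $W_{\tau/2}$, by \eqref{S} and \eqref{close}. Those with $j<0$ vanish in the region of \eqref{pos}.

Put $E=\sum_j(S_{2,j}-S_{1,j})$ and $\eta=\lambda^{3-\alpha}M_1$. By \eqref{Rn} and H\"older's inequality, the terms with $j\le0$ have total $L^1(\mathcal C)$ norm at most $C\lambda^{2(5-\alpha)/3}\le C\lambda^{10/3-\alpha}$. Consequently,
\begin{gather}
\iint_{\mathcal C}|E|\le C\lambda^{3-\alpha},\qquad\iint_{\mathcal C}E=\varsigma\eta+O(\lambda^{10/3-\alpha}),\nonumber\\
M_0=\iint_WE\,dx\,dt+O(\lambda^{3-\alpha}).\label{M0}
\end{gather}
Write $\delta:=u_2-u_1=G\star E=\delta_0+G\star(E1_W)$. For $(x,t)\in W$ and $(x',t')\in\mathcal C$ we have $G(x-x',t-t')=G(x,t)+O(\lambda^{2/3})$, and likewise for $\Delta G$. The sources in $r>\lambda^{-\alpha/8}$ contribute $O(\lambda^4)$ on $W$, because $G$ decays rapidly. Therefore
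$$|\delta_0-\varsigma\eta G|+|\Delta(\delta_0-\varsigma\eta G)|\le C\lambda^{10/3-\alpha}\le C\sigma^{-1}\lambda^{1/3}\eta\qquad\text{on }W.$$
If $\lambda$ is small in terms of $\sigma$, we conclude that
\begin{equation}
\delta_0\ge c\eta>0,\qquad|\delta_0|+|\Delta\delta_0|\le C\eta\qquad\text{on }W.\label{sig}
\end{equation}

\emph{Step III (the solutions on $W$).} In $W_{2\tau}$ we have
$$(\partial_t+\Delta^2)(u_i-U)=aP(u_i)\Theta_{i,0}\Delta u_i.$$
We use the interior $L^s$ and Schauder estimates for $\partial_t+\Delta^2$ (see \cite{So}). By \eqref{close}, the former show that $\Delta u_i$ is continuous and $|\Delta(u_i-U)|\le C(\sqrt a+\lambda^\alpha)$ on $W$. For $i=1$ the right hand side is $aP(u_1)\Delta u_1$, which depends smoothly on $u_1$. Iterating the Schauder estimates then gives $\|u_1-U\|_{C^2(W)}\le C(\sqrt a+\lambda^\alpha)$. By \eqref{close}, $u_1$ attains the value $m$ at a point $z_*=(r_*,t_*)\in W_{\tau/2}$. For small $a$ and $\lambda$ we obtain
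\begin{equation}
-C\le\Delta u_i\le-c,\qquad c|z-z_*|^2\le m-u_1(z)\le C|z-z_*|^2\qquad(z\in W).\label{quad}
\end{equation}
On $W$ we split $E=\omega+e$, where
$$\omega=-a(1-\Theta_{2,0})P(u_2)\Delta u_2,\qquad e=a\big(P(u_2)\Delta u_2-P(u_1)\Delta u_1\big).$$
Both functions are extended by zero. By \eqref{close}, $P(u_2)=1$ wherever $u_2>m$ in $W$. Hence \eqref{Th} and \eqref{quad} give, on $W$,
\begin{equation}
\begin{gathered}
|e|\le Ca(|\delta|+|\Delta\delta|),\qquad0\le\omega\le Ca,\\
\omega=0\ \text{ where }u_2<m,\qquad\omega\ge ca\ \text{ where }u_2>m.
\end{gathered}\label{om}
\end{equation}

\emph{Step IV (a lower bound for $\delta$).} For $|t-t_0|\le\tau$, and with all time integrals starting at $t_0-\tau$, define
$$J(t)=\int\omega(r,t)\,dr,\qquad N(t)=\int^tJ\,dt',\qquad I(t)=\int^t(t-t')^{-1/4}J(t')\,dt'.$$
Since $0\le J\le Ca$, the function $I$ is continuous and $N\le I\le CN^{3/4}$. For the last bound, split the integral at $t-t'=N(t)$. The function $\Lambda=\eta+N$ is nondecreasing, and it is small when $a$ and $\lambda$ are.

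Let $y(t)=\max_{|r-r_0|\le\tau}(|\delta|+|\Delta\delta|)$. From \eqref{Gup}, \eqref{sig} and \eqref{om},
$$y(t)\le C\eta+C\int^t(t-t')^{-3/4}J(t')\,dt'+Ca\int^t(t-t')^{-1/2}y(t')\,dt'.$$
We integrate in time and absorb the last term, obtaining $\int^ty\le C\Lambda(t)$. Hence
\begin{equation}
|G\star e|\le Ca\Lambda(t)\ \text{ on }W,\qquad\iint|e|\le Ca\Lambda(t_0+\tau).\label{e}
\end{equation}
Also, $|G\star\omega|\le CI$ on $W$. It follows that $|\delta|\le C\Lambda(t)^{3/4}$ on $W$ up to time $t$. By \eqref{quad} and \eqref{om}, up to that time $\omega$ is supported in $|r'-r_*|\le C\Lambda(t)^{3/8}$.

Now let $|r-r_*|\le(\eta+I(t))^{1/2}$. This radius is at most $C\Lambda(t)^{3/8}$, so $(r,t)\in W$. In the integral defining $(G\star\omega)(r,t)$, we can use \eqref{Glow} whenever $t-t'\ge C\Lambda(t)^{3/2}$. The remaining times contribute at most $Ca\Lambda^{9/8}\le Ca\Lambda$ in modulus, both to this integral and to $I(t)$. Thus $G\star\omega\ge cI-Ca\Lambda$. We add \eqref{sig} and \eqref{e}, and recall that $\Lambda\le\eta+I$. For small $a$ this gives
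\begin{equation}
\delta(r,t)\ge c\big(\eta+I(t)\big)\qquad\text{if }|r-r_*|\le(\eta+I(t))^{1/2}.\label{dl}
\end{equation}

\emph{Step V (amplification).} By \eqref{quad} and \eqref{dl}, for such $r$ we have
$$u_2-m\ge c(\eta+I(t))-C(r-r_*)^2-C(t-t_*)^2.$$
If $\eta+I(t)\ge C_*(t-t_*)^2$ with a suitably large constant $C_*$, then $u_2(\cdot,t)>m$ on an interval of length $c(\eta+I(t))^{1/2}$. By \eqref{om}, for a.e.\ $t$,
\begin{equation}
\eta+I(t)\ge C_*(t-t_*)^2\quad\Longrightarrow\quad J(t)\ge ca|t-t_*|.\label{ign}
\end{equation}
Let $\theta\le\tau/2$ be maximal such that the left inequality in \eqref{ign} holds on $[t_*,t_*+\theta]$. Since $\eta>0$, we have $\theta>0$. By \eqref{ign},
$$N(t_*+\theta)\ge ca\theta^2,\qquad I(t_*+\theta)\ge ca\theta^{7/4}.$$
Either $\theta=\tau/2$, or $C_*\theta^2=\eta+I(t_*+\theta)\ge ca\theta^{7/4}$. In both cases $\theta\ge ca^4$. Hence $N(t_0+\tau)\ge ca^9$, however small $\eta$ is. Now \eqref{M0} and \eqref{e} give
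$$M_0\ge(c-Ca)N(t_0+\tau)-C\lambda^{3-\alpha}\ge2c_*a^9-C\lambda^{3-\alpha},$$
where $c_*\in(0,1]$ does not depend on $a$, $\sigma$ or $\lambda$. We choose $\sigma=c_*a^9$, and then $\lambda$ sufficiently small. This yields $M_0>\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Fix the parameters as in Lemmas \ref{fix} and \ref{key}. By \eqref{Rn} and the definition of $f_k$, for small $a$ we have $M_k^k\ge c\sqrt a-Ca\ge a\ge\sigma$. Lemma \ref{key} and downward induction give $M_n^k\ge\sigma$ for $n_0\le n\le k$.

Along a subsequence, $[\vp^k,\psi^k]$ converges in $\mathcal K$ to a pair $[\vp,\psi]$. Since $f_k\to0$ in $L^1(0,T;H)$, the limit is a mild solution with source $0$. By \eqref{Rn} and dominated convergence, its reaction terms satisfy
$$K_n^{-1}\ell_n^{-3}\sum_{j\ge n}\iint_Q(R_j-\hat R_j)\ge\sigma\qquad\text{for all }n\ge n_0.$$
The integrands vanish for $t>C\ell_n^4$. Hence $[\vp,\psi]$ and $[\hat\vp,\hat\psi]$ do not coincide on $(0,C\ell_n^4)$ for any $n\ge n_0$. By Lemma \ref{fix}, both are weak solutions with datum $[\vp_0,0]$ and have the stated properties.
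\end{proof}

\end{document}
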